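# Strategyproof scheduling with predictions: consistency two in polynomial time, and the order of the optimal tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balkanski, Gkatzelis and Tan gave a polynomial-time strategyproof mechanism for $n$ unrelated machines that is $6$-consistent and $2n$-robust. Chan, Lin and Wang improved this to $(4,\,2n-2)$. We obtain $(2+\eta,\,2n-2)$ for every fixed $\eta>0$, and also $(2,\,11n)$. We then prove that every deterministic strategyproof $(1+\varepsilon)$-consistent mechanism has robustness at least $1+(n-1)/(2\varepsilon)$. The previous bound was $\max\{n,1+1/\varepsilon\}$. This determines the optimal robustness of arbitrary deterministic mechanisms within a factor of $3$, for all $n$ and $\varepsilon$.

## 1. Introduction

There are $n\ge2$ machines and $m$ jobs. Machine $i$ privately knows its processing times $p_{ij}>0$, and its utility is its payment minus its load. A mechanism receives a public prediction $q=(q_{ij})$ of $p$, also positive. It must be strategyproof for every fixed $q$. All mechanisms in this paper are deterministic.

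A mechanism is *$C$-consistent* if its makespan is at most $C\cdot\mathrm{OPT}(p)$ when $p=q$. It is *$R$-robust* if its makespan is at most $R\cdot\mathrm{OPT}(p)$ for all $p$ and $q$.

A *job-wise weighted* mechanism computes weights $w_{ij}>0$ from $q$ and gives each job $j$ to a machine minimizing $w_{ij}p_{ij}$, with fixed tie-breaking. Paying the threshold price for each job makes it strategyproof.

### Previous results

Without predictions, the best possible ratio is $n$. The upper bound is due to Nisan and Ronen [NR], and the lower bound to Christodoulou, Koutsoupias and Kovács [CKK]. Hence $R\ge n$ always. The polynomial-time guarantees are as follows.

| Source | Consistency | Robustness |
|---|---|---|
| Balkanski, Gkatzelis, Tan [BGT] | $4+2\gamma$ | $(1+1/\gamma)n$ |
| Cole, Gupta, Jangir [CGJ], as stated in [CLW] | $C>2$ | $2n+n/(C-2)$ |
| Chan, Lin, Wang [CLW] | $C>2$ | about $n+2n/(C-2)$ |
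| [CLW], in particular | $4$ | $2n-2$ |
| **Theorem 1**, in particular | $2+\eta$ | $2n-2$ |
| **Theorem 2** | $2$ | $11n$ |

The mechanism of [CGJ] needs only $O(m+n)$ predicted values. Define
$$F_n(C)=\max\Big\{n,\ \frac{(n-1)C}{C-1}\Big\}.$$
Chan, Lin and Wang achieve robustness $F_n(C)$ for every $C>1$ when given an optimal schedule for $q$, which is NP-hard to compute. They prove that $F_n(C)$ is optimal among job-wise weighted mechanisms. They also ask what is unavoidable for arbitrary mechanisms, and for these they prove $R\ge\max\{n,C/(C-1)\}$.

### New results

**Theorem 1.** Fix $C\ge2$ and $\eta>0$. There is a polynomial-time job-wise weighted mechanism that is $(C+\eta)$-consistent and $F_n(C)$-robust for all $n$. In particular, $(2+\eta,\,2n-2)$ is achievable in polynomial time.

So for $C\ge2$, the optimal tradeoff of the weighted class is attainable in polynomial time up to an arbitrarily small loss in consistency. The degree of the polynomial depends on $C$ and $\eta$.

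**Theorem 2.** There is a polynomial-time job-wise weighted mechanism that is $2$-consistent and $11n$-robust.

Running a $C$-consistent mechanism with $q=p$ gives a $C$-approximation algorithm. Any constant below $2$ would therefore improve the Lenstra–Shmoys–Tardos bound [LST] for the non-strategic problem.

**Theorem 3.** Let $C>1$. Every deterministic strategyproof mechanism that is $C$-consistent and $R$-robust satisfies
$$R\ge 1+\frac{n-1}{2(C-1)}.$$
This holds regardless of running time, already with $2n-1$ jobs.

Since $(n-1)C/(C-1)=(n-1)+(n-1)/(C-1)$ and $R\ge n$, we get the following.

**Corollary.** The optimal robustness of arbitrary deterministic $C$-consistent mechanisms lies between $F_n(C)/3$ and $F_n(C)$. For $C=1+\varepsilon$ it is $\Theta(n+n/\varepsilon)$.

For $\varepsilon\le1/n$, the previous upper and lower bounds differed by a factor of order $n$.

### Approach

As in [BGT], robustness comes from moving jobs to faster machines that have room for them. The obstacle is that LP rounding can use up the room on the machines that need it most. We view the rounding as a distribution over schedules and show that its random room is, in expectation, as useful as a fixed room (Lemmas 2 and 3). The distribution has polynomial support, so we can pick its best outcome.

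In Sections 2–4, sizes and loads refer to $q$ unless $p$ is mentioned. The *size* of job $j$ in a schedule $\sigma$ is $q_{\sigma(j)j}$.

## 2. Three lemmas

The first lemma turns a schedule into a mechanism. It is a variant of the scaling in [BGT] that allows a few exceptional jobs on each machine.

**Lemma 1.** Let $\tau$ be a schedule, let $y_1,\dots,y_n,\Lambda\ge1$, and let $B$ be a set of jobs of which $\tau$ puts at most $\beta$ on each machine. Suppose that for every machine $k$,
$$q_{\tau(j)j}\le y_k\,q_{kj}\quad(j\notin B),\qquad q_{\tau(j)j}\le\max\{y_k,\Lambda\}\,q_{kj}\quad(j\in B).$$
Then an explicit weighted mechanism outputs $\tau$ when $p=q$, and has makespan at most $(\sum_ky_k+\beta\Lambda)\,\mathrm{OPT}(p)$ for every $p$.

*Proof.* Set $w_{\tau(j)j}=1$. For $k\ne\tau(j)$, set $w_{kj}=y_k$ if $j\notin B$, and $w_{kj}=\max\{y_k,\Lambda\}$ if $j\in B$. Break ties in favour of $\tau(j)$, then by index. When $p=q$, the output is $\tau$.

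Let $o$ be an optimal schedule for $p$. If machine $i$ receives $j$, then $p_{ij}\le(w_{o(j)j}/w_{ij})\,p_{o(j)j}$. The weight ratio is at most $y_{o(j)}$ unless $j\in B$ and $\tau(j)=i$. There are at most $\beta$ such jobs, and for them the ratio is at most $y_{o(j)}+\Lambda$. So the load of $i$ is at most
$$\sum_jy_{o(j)}p_{o(j)j}+\beta\Lambda\,\mathrm{OPT}(p)\le\Big(\sum_ky_k+\beta\Lambda\Big)\mathrm{OPT}(p).\qquad\square$$

All probability spaces below are finite and explicitly listed, and every outcome has positive probability. For a random variable $X$, $\max X$ denotes its maximum over the outcomes.

The next lemma uses the slot rounding of Shmoys and Tardos [ST]. The bound on the range of a load in its proof also appears in [Li].

**Lemma 2.** Let $z$ be a fractional assignment with loads $\ell_i=\sum_jq_{ij}z_{ij}$. Let $d_i$ be the largest $q_{ij}$ with $z_{ij}>0$, or $0$ if there is none. In polynomial time one can list a distribution over schedules, using only pairs with $z_{ij}>0$, whose loads $L_i$ satisfy:

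(a) $L_i\le\ell_i+d_i$ in every outcome.

(b) If $d_i\le1$, then the *room* $r_i=1+\ell_i-L_i$ lies in $(0,2]$, and
$$\mathbb E[1/r_i]\le2,\qquad \mathbb E[r_i\mathbf 1_A]\ge\Pr(A)^2\quad\text{for every event }A.$$

*Proof.* On each machine $i$, lay the fractions $z_{ij}$ end to end in nonincreasing order of $q_{ij}$, and cut them into slots of length one. This gives a fractional matching of jobs to slots. It saturates every job, and every slot except possibly the last one of each machine. By integrality of the bipartite matching polytope, it decomposes in polynomial time into a convex combination of matchings that saturate the same vertices. This is our distribution, and $\mathbb EL_i=\ell_i$.

Fix $i$. Let $a_s^+$ and $a_s^-$ be the largest and smallest size in slot $s$, but put $a_s^-=0$ for the last slot. Then $\sum_sa_s^-\le L_i\le\sum_sa_s^+$ and $a_{s+1}^+\le a_s^-$. Hence $h=L_i-\sum_sa_s^-$ lies in $[0,d_i]$. With $x=\mathbb Eh$ we have $L_i=\ell_i+h-x$, which gives (a).

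For (b), note that $r_i=1+x-h$ with $h\in[0,1]$. If $x=0$, then $r_i=1$. Otherwise $r_i\in[x,2]$, and convexity in $h$ gives
$$\frac1{r_i}\le\frac{1-h}{1+x}+\frac hx.$$
So $\mathbb E[1/r_i]\le2$. Finally, with $P=\Pr(A)$,
$$\mathbb E[r_i\mathbf 1_A]=P-\mathbb E[h(\mathbf 1_A-P)]\ge P-P(1-P)=P^2.\qquad\square$$

The third lemma fills the room. Dual variables serve as machine weights, as they do in [CGJ]. The new point is the bound (d), which holds however the rooms are correlated.

**Lemma 3.** Let $\sigma$ be a random schedule, $K$ a fixed set of machines, and $D,\gamma>0$. In each outcome, call a job *movable* if its size in $\sigma$ is at most $D$. Let $s_j$ be that size if $j$ is movable, and $0$ otherwise. For $k\in K$, let $b_k\ge1$ and $c_k\ge0$ be random variables with
$$\mathbb E[c_k\mathbf 1_A]\ge\gamma\Pr(A)^2\quad\text{for every event }A.$$
In polynomial time one can compute, for every outcome, a schedule $\tau$ and numbers $y_k\ge1$ $(k\in K)$ such that:

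(a) $\tau$ arises from $\sigma$ by moving some movable jobs to machines in $K$, and no size increases.

(b) The jobs moved to $k$ have total size at most $c_k+D/b_k$.

(c) $q_{\tau(j)j}\le y_kq_{kj}$ for every movable $j$ and every $k\in K$.

(d) $\displaystyle\sum_{k\in K}\mathbb E[y_k-1]\le\frac1\gamma\sum_j\max s_j+2\sum_{k\in K}\mathbb E[b_k-1]$.

*Proof.* In each outcome, solve the following LP in nonnegative variables, where $u_{*j}$ is the fraction of $j$ that stays:
$$\min\sum_j\Big(s_ju_{*j}+\sum_{k\in K}b_kq_{kj}u_{kj}\Big)\quad\text{s.t.}\quad u_{*j}+\sum_{k\in K}u_{kj}=1,\qquad g_k:=\sum_jq_{kj}u_{kj}\le c_k.$$
Let $\lambda_k\ge0$ be optimal dual multipliers of the capacity constraints. Put
$$y_k=b_k+\lambda_k,\qquad \pi_j=\min\Big\{s_j,\ \min_{k\in K}y_kq_{kj}\Big\}.$$
Complementary slackness gives
$$u_{kj}>0\Rightarrow y_kq_{kj}=\pi_j,\qquad u_{*j}>0\Rightarrow s_j=\pi_j,\qquad y_k>b_k\Rightarrow g_k=c_k.\tag{1}$$

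Round $u$ by Lemma 2(a), treating "stay" as an extra machine, and take any resulting assignment as $\tau$. If $u_{kj}>0$, then
$$0<q_{kj}\le b_kq_{kj}\le\pi_j\le s_j\le D.$$
This gives (a) and (b). By (1), every movable job ends with size at most $\pi_j$, which gives (c).

For (d), let $P_k(v)=\Pr(y_k>v)$ and $Q_k(v)=\Pr(b_k>v)$. The event $\{b_k\le v<y_k\}$ has probability $P_k(v)-Q_k(v)$, and $g_k=c_k$ on it. Therefore
$$\mathbb E\big[g_k\mathbf 1_{\{y_k>v\}}\big]\ge\gamma\big(P_k(v)-Q_k(v)\big)^2\ge\gamma P_k(v)\big(P_k(v)-2Q_k(v)\big).$$
Divide by $P_k(v)$ and integrate over $1\le v<\max y_k$. This yields
$$\gamma\big(\mathbb E[y_k-1]-2\,\mathbb E[b_k-1]\big)\le\mathbb E\Big[\sum_ju_{kj}\,q_{kj}\int_0^{y_k}\frac{dv}{P_k(v)}\Big].\tag{2}$$
We have $y_kq_{kj}\ge\pi_j$ in every outcome, with equality when $u_{kj}>0$. So whenever $u_{kj}>0$,
$$q_{kj}\int_0^{y_k}\frac{dv}{P_k(v)}=\int_0^{\pi_j}\frac{dt}{\Pr(y_kq_{kj}>t)}\le\int_0^{\pi_j}\frac{dt}{\Pr(\pi_j>t)}.$$
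The last expression does not depend on $k$, and its expectation is $\max\pi_j\le\max s_j$. Summing (2) over $k$ and using $\sum_ku_{kj}\le1$ proves (d). $\square$

We also use a standard fact from [LST]. In an assignment LP with one equation per job and one capacity constraint per machine, a vertex has at most $m+n$ positive coordinates. It therefore splits at most $n$ jobs.

## 3. Proof of Theorem 2

Let $T_0$ be the least $T$ for which some fractional assignment has all loads at most $T$ and uses only pairs with $q_{ij}\le T$. It is computable in polynomial time, and $T_0\le\mathrm{OPT}(q)\le2T_0$ [LST]. Scale so that $T_0=1$. Apply Lemma 2 to a vertex solution, obtaining a random schedule $\sigma$ with rooms $r_k$.

Apply Lemma 3 with $K$ the set of all machines and
$$D=1,\qquad c_k=r_k/2,\qquad b_k=2/r_k,\qquad\gamma=1/2.$$
Lemma 2(b) verifies the hypotheses and gives $\mathbb Eb_k\le4$. Every job is movable. In every outcome, the load of $k$ under $\tau$ is at most
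$$L_k+r_k/2+r_k/2=\ell_k+1\le2.$$

The unsplit jobs have total size at most $n$. There are at most $n$ split jobs, each of size at most $1$. So $\sum_j\max s_j\le2n$, and Lemma 3(d) gives
$$\mathbb E\sum_ky_k\le n+4n+6n=11n.$$
Choose the outcome minimizing $\sum_ky_k$ and apply Lemma 1 with $B=\emptyset$. $\square$

## 4. Proof of Theorem 1

The losses in Section 3 come from moving large jobs. We now leave large jobs in place and treat them as the exceptional jobs of Lemma 1. This is harmless except with respect to a bounded number of very fast machines, which we handle by enumeration.

Choose a rational $\varepsilon$ with $C-1<\varepsilon<C-1+\eta$, so that $\varepsilon>1$. Then choose $\delta\le1/2$, with $1/\delta$ an integer, so small that
$$(1+\varepsilon+3\delta)(1+\delta)\le C+\eta,\qquad 1+\frac1\varepsilon+5\delta\le(1-\delta)\frac C{C-1}.\tag{3}$$

### Few machines

Suppose $n<2\delta^{-5}$. Put $\kappa=1+\eta/(2C)$ and $C'=C+\eta$, so that $C'>\kappa C\ge2\kappa$. Since $n$ is bounded, a $\kappa$-approximate schedule for $q$ can be found in polynomial time [HS].

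By [CLW, Theorem 1], given such a schedule and $C'>2\kappa$, the polynomial-time weighted mechanism EdgeSkip is $C'$-consistent with robustness
$$\max\Big\{n,\ n-1+\frac{\kappa(n-1)}{C'-\kappa}\Big\}.$$
This is at most $F_n(C)$ because $C'>\kappa C$.

From now on $n\ge2\delta^{-5}$. Put $\Lambda=\delta^2n$, so that $\Lambda\ge1/\delta\ge2$.

### A structured schedule

Among the constantly many numbers $T_0(1+\delta)^i$ in $[T_0,3T_0]$, one value $T$ satisfies $\mathrm{OPT}(q)\le T\le(1+\delta)\mathrm{OPT}(q)$. The algorithm tries them all. Consider this value and scale so that $T=1$. Call a size *big* if it exceeds $\delta$. Write $W(\cdot)$ for the total load of an integral or fractional assignment.

**Lemma 4.** There are a schedule $\varphi$, a set $H$ of at most $2\delta^{-3}$ machines, and positive integers $y_k$ $(k\in H)$ such that:

(a) Every pair $(i,j)$ used by $\varphi$ satisfies
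$$q_{ij}\le1,\qquad q_{ij}\le y_kq_{kj}\ \ (k\in H),\qquad q_{ij}\le\Lambda q_{kj}\ \ (k\notin H).\tag{4}$$

(b) Loads are at most $1+\varepsilon+\delta$ on $H$ and at most $1+2\delta$ elsewhere. Each machine has at most $1/\delta$ big jobs.

(c) $\sum_{k\in H}y_k\le(n-W(\varphi))/\varepsilon+\delta n$.

*Proof.* Start from an optimal schedule, whose total load is at most $n$. Give each machine $k$ one turn. During that turn, the *ratio* of job $j$ is its current size divided by $q_{kj}$. Machine $k$ repeatedly takes a job of largest ratio, as follows.

1. It continues while the largest ratio exceeds $\Lambda$ and the load it has taken is below $\delta$. If the largest ratio is then at most $\Lambda$, the turn ends and $k\notin H$.
2. Otherwise $k$ joins $H$. It continues while the largest ratio exceeds $1/\delta$ and the load taken during the whole turn is below $\varepsilon$. If $\mu_k$ is the largest ratio at the end, set $y_k=\max\{1/\delta,\lceil\mu_k\rceil\}$.

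Let $\varphi$ be the final schedule. Sizes only decrease, so the ratio bound established in each turn persists. This gives (a). A job is taken only at a ratio above $1/\delta$, so its new size is below $\delta$. This gives (b).

Taking job $j$ at ratio $\mu$ lowers the total load by $(\mu-1)q_{kj}$. Each $k\in H$ therefore saves at least $(\Lambda-1)\delta\ge\delta^3n/2$ in step 1. Hence $|H|\le2\delta^{-3}$.

If $\mu_k>1/\delta$, then $k$ took load at least $\varepsilon$, all at ratios at least $\mu_k$. It thus saved at least $\varepsilon(\mu_k-1)\ge\varepsilon(y_k-1/\delta)$. If $\mu_k\le1/\delta$, then $y_k=1/\delta$, and the saving is trivially at least $\varepsilon(y_k-1/\delta)=0$. The savings total at most $n-W(\varphi)$. Since $|H|/\delta\le2\delta^{-4}\le\delta n$, (c) follows. $\square$

### The algorithm

**Step 1: enumerate.** Guess $H$, the integers $y_k\le2n$ for $k\in H$, and the big jobs that $\varphi$ puts on each machine of $H$. There are $(nm)^{O(\delta^{-4})}$ guesses. We analyse the correct one.

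**Step 2: solve an LP.** Allow only pairs satisfying (4). Allow each guessed job only on its guessed machine, and allow no other big size on $H$. Minimize the total load subject to the load bounds in Lemma 4(b). Since $\varphi$ is feasible, an optimal vertex $z$ has $W(z)\le W(\varphi)$.

**Step 3: round.** Keep the guessed jobs in place and apply Lemma 2 to the others, obtaining a random schedule $\sigma$. Each $k\in H$ has $d_k\le\delta$, so its load is at most $1+\varepsilon+2\delta$. Each $k\notin H$ has $L_k+r_k\le2+2\delta$.

**Step 4: fill the room.** Apply Lemma 3 with $K$ the complement of $H$ and
$$D=\delta,\qquad b_k=1,\qquad c_k=r_k+\varepsilon-1,\qquad\gamma=\varepsilon.$$
Its hypothesis holds because
$$\mathbb E[c_k\mathbf 1_A]\ge\Pr(A)^2+(\varepsilon-1)\Pr(A)\ge\varepsilon\Pr(A)^2.$$
Choose the outcome minimizing $\sum_{k\in K}y_k$, and let $\tau$ be its schedule.

### Analysis

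Under $\tau$, a machine $k\in K$ has load at most $L_k+c_k+\delta\le1+\varepsilon+3\delta$. Machines in $H$ gain no jobs in Step 4. By (3), the makespan of $\tau$ is at most $(C+\eta)\mathrm{OPT}(q)$.

At most $n$ jobs are split in $z$, and always $s_j\le\delta$. So $\sum_j\max s_j\le W(z)+\delta n$. Lemmas 3(d) and 4(c) give
$$\sum_{k=1}^ny_k\le n+\frac{W(z)+\delta n}\varepsilon+\frac{n-W(\varphi)}\varepsilon+\delta n\le n\Big(1+\frac1\varepsilon+2\delta\Big).$$

Let $B$ be the set of jobs that are big in $\sigma$. They do not move, and each machine has at most $\beta=3/\delta$ of them. The hypotheses of Lemma 1 hold:

- For $k\in H$, they follow from (4), because sizes do not increase.
- For $k\in K$ and $j\in B$, they follow from (4).
- For $k\in K$ and $j\notin B$, they follow from Lemma 3(c).

Since $\beta\Lambda=3\delta n$ and $\delta n\ge1$, inequality (3) gives
$$\sum_ky_k+\beta\Lambda\le n\Big(1+\frac1\varepsilon+5\delta\Big)\le\frac{(n-1)C}{C-1}.\tag{5}$$

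The hypotheses of Lemma 1 and the bound (5) can be checked for every choice of $T$ and every guess. Among the candidates that pass, the algorithm selects one of least predicted makespan and runs the mechanism of Lemma 1. The correct guess always passes. So the mechanism is $(C+\eta)$-consistent and $F_n(C)$-robust. $\square$

## 5. Proof of Theorem 3

An arbitrary mechanism may price bundles of jobs, so we cannot argue one job at a time. We remove jobs by induction instead. In the key step, a slow machine underbids on a second job, and a cycle of three incentive constraints gives a contradiction. The private jobs and the small perturbations of reports are standard tools [NR, CKV].

Strategyproofness implies *weak monotonicity* [NR]. If only machine $i$ changes its report, from $p_i$ to $p_i'$, then its allocation vectors satisfy
$$\sum_j(x'_{ij}-x_{ij})(p'_{ij}-p_{ij})\le0.$$
In particular:

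**(M)** Suppose a machine lowers its entries on some jobs it receives, raises them on some jobs it does not receive, and changes nothing else. Then it still receives the former and does not receive the latter.

### The prediction

Number the machines $0,\dots,n-1$. The jobs are $1,\dots,n-1$ and private jobs $a_0,\dots,a_{n-1}$, so $m=2n-1$. Fix $\zeta\in(0,1/2)$ and put
$$\rho=R(1+m\zeta)-1>\zeta,\qquad L=2\rho+\zeta,\qquad G=R(m+L).$$
Call an entry *huge* if it exceeds $G$. Every instance below has optimum at most $m+L$. By robustness, the mechanism never uses a huge entry.

The prediction $q$ is fixed throughout:

- Job $j\in\{1,\dots,n-1\}$ takes time $1-\zeta$ on machine $0$ and time $L$ on machine $j$.
- Job $a_0$ takes time $L$ on machine $0$.
- For $i\ge1$, job $a_i$ takes time $\zeta$ on machine $i$.
- All other entries equal $2G$.

### The fast machine must receive everything

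In an instance $p$, call job $j$ *intact* if the entries $p_{ij}$ with $i\ne0$ all exceed $2\rho$, and at most one of them is not huge. For nonempty $J\subseteq\{1,\dots,n-1\}$, call $(p,J)$ *admissible* if:

1. Each $a_i$ has entry $\zeta$ on machine $i$ and huge entries elsewhere. Every other job outside $J$ has some entry at most $\zeta$.
2. Every $j\in J$ has $p_{0j}<1$, and $p_{ij}>\rho$ for all $i\ne0$.
3. At most one job of $J$ is not intact.

**Lemma 5.** If $(p,J)$ is admissible, then machine $0$ receives every job of $J$.

*Proof.* We use induction on $|J|$.

*Base case.* Let $J=\{j\}$, and suppose machine $b\ne0$ receives $j$. Let $b$ raise its entry on $a_b$ to $1$ and slightly lower its entry on $j$, keeping it above $\rho$. It still receives $a_b$, whose other entries are huge. By weak monotonicity it also keeps $j$. Its load now exceeds $\rho+1=R(1+m\zeta)$.

However, the optimum is at most $1+m\zeta$: put $j$ on machine $0$, put $a_b$ on $b$, and put each remaining job where it costs at most $\zeta$. This contradicts robustness.

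Now let $|J|\ge2$, and assume the lemma for smaller sets.

*All or nothing.* For every admissible pair with this $J$, machine $0$ receives all of $J$ or none of it. Indeed, suppose it receives $j\in J$ but not $j'\in J$. Let it lower its entry on $j$ below $\zeta$ and slightly raise its entry on $j'$, keeping it below $1$. By (M), it still does not receive $j'$. The new instance is admissible with $J\setminus\{j\}$, contradicting the induction hypothesis.

*Excluding "nothing".* Suppose machine $0$ receives no job of $J$ at $p$. Choose distinct $e,f\in J$ such that all jobs of $J\setminus\{f\}$ are intact. Let $b\ne0$ be the machine that receives $e$. Write $p_{be}=2u$ and $p_{bf}=v$, so that $u,v>\rho$. The entry $p_{be}$ is not huge, so $e$ is huge on every machine other than $0$ and $b$.

Consider three reports of $b$ that differ only on $(e,f)$, with all other machines fixed.

- **Report 0 is $(2u,v)$**, the original report. Machine $b$ receives $e$. Let $x_0\in\{0,1\}$ indicate whether it receives $f$.
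- **Report 1 is $(u,\zeta)$.** This instance is admissible with $J\setminus\{f\}$, where only $e$ may fail to be intact. By induction, $b$ does not receive $e$. Let $x_1\in\{0,1\}$ indicate whether it receives $f$.
- **Report 2 is $(2G,u)$.** This instance is admissible with $J$, where only $f$ may fail to be intact. Job $e$ is now huge everywhere except on machine $0$, which therefore receives it. By "all or nothing", machine $0$ also receives $f$. So $b$ receives neither job.

Let $U_t$ be the payment to $b$ under report $t$, minus the cost of the jobs other than $e$ and $f$ that it then receives. The three types agree on those costs. Strategyproofness gives
$$\begin{aligned}
U_0-2u-x_0v&\ge U_2&&\text{(type 0 does not prefer report 2)},\\
U_2&\ge U_1-x_1u&&\text{(type 2 does not prefer report 1)},\\
U_1-x_1\zeta&\ge U_0-u-x_0\zeta&&\text{(type 1 does not prefer report 0)}.
\end{aligned}$$
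Adding these yields
$$(1-x_1)u+x_1\zeta+x_0(v-\zeta)\le0.$$
This is impossible, since $u>0$ and $v>\zeta>0$. $\square$

### Conclusion

Run the mechanism on $p=q$. Machine $0$ receives $a_0$. Suppose it misses some job $j\in\{1,\dots,n-1\}$. Let it lower its entry on $a_0$ to $\zeta$ and raise its entry on $j$ to $1-\zeta/2$. By (M), it still misses $j$. The new instance is admissible with $J=\{1,\dots,n-1\}$, contradicting Lemma 5.

So on $p=q$, machine $0$ has load at least $L+(n-1)(1-\zeta)$. Putting job $j$ on machine $j$ and each $a_i$ on machine $i$ shows that $\mathrm{OPT}(q)\le L+\zeta$. Consistency therefore gives
$$L+(n-1)(1-\zeta)\le C(L+\zeta).$$
This holds for every $\zeta\in(0,1/2)$. As $\zeta\to0$ we have $L\to2(R-1)$, and hence $n-1\le2(C-1)(R-1)$. $\square$

## 6. What remains open

Theorem 3 determines the general tradeoff only up to a constant factor. We do not know whether $F_n(C)$ is exactly optimal for arbitrary deterministic mechanisms. We also do not know whether Theorem 1 holds with $\eta=0$.
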